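\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{mex}{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\ima}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\veps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\numberwithin{equation}{section}

\begin{document}

\title[The Levi problem for non-K\"ahler surfaces]{On the Levi problem for non-K\"ahler elliptic surfaces\\ and Inoue surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Levi problem for open subsets of the minimal non-K\"ahler elliptic surfaces and of the Inoue surfaces. The former are fibred over a curve and the latter over a circle. In both cases we prove: \emph{a connected locally Stein open set is either Stein or a union of fibres}. No regularity of the boundary is assumed. The result covers the primary and secondary Kodaira surfaces and the minimal properly elliptic surfaces with odd first Betti number. It is false for K\"ahler elliptic surfaces. As an application, a compact connected Levi-flat hypersurface in one of these surfaces is a union of fibres or has Stein complement.
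\end{abstract}

\maketitle

\section*{Introduction}

An open subset $D$ of a complex manifold $X$ is \emph{locally Stein} if each point of $X$ has a neighbourhood $U$ such that $U\cap D$ is Stein. The \emph{Levi problem} for $X$ asks which locally Stein open subsets of $X$ are Stein. All of them are if $X=\C^n$, by Oka's theorem \cite{o}, and all proper ones are if $X$ is a projective space \cite{t}. Grauert \cite{g} showed that the answer can be negative on other compact manifolds. Solving the problem for such a manifold means describing the exceptions.

For compact surfaces, the results closest to ours are of three kinds.
\begin{itemize}
\item[(1)] Hirschowitz \cite{h1,h2} treated manifolds whose tangent bundle is spanned by global holomorphic vector fields.
\item[(2)] Hopf surfaces were studied by Levenberg and Yamaguchi \cite{ly} and by Miebach \cite{m}. Ivashkovych, Miebach and Shevchishin \cite{ims} recently used Hirschowitz's methods to solve the problem for non-diagonal primary Hopf surfaces and for generalized Hirzebruch manifolds.
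\item[(3)] On arbitrary surfaces there are results for domains with real-analytic or smooth boundary, due to Diederich and Ohsawa \cite{do} and to Sibony \cite{si}.
\end{itemize}
On a Kodaira surface, a non-K\"ahler properly elliptic surface or an Inoue surface, the holomorphic vector fields span at most one direction at each point. To our knowledge the Levi problem was open for these surfaces. We solve it here for arbitrary open sets.

\subsection*{The elliptic case.}
Let $\pi:X\to B$ be an elliptic fibration of a compact surface. The preimage of a non-empty open subset of $B$ is locally Stein and is not Stein. The next two examples show what else can happen.

\begin{mex}\label{ex1}
Let $X:=B\times E$, where $E$ is an elliptic curve, and let $\Delta\subset E$ be a disc. Then $B\times\Delta$ is locally Stein. It is neither Stein nor a union of fibres of $X\to B$.
\end{mex}

\begin{mex}[Nemirovski \cite{ne}]\label{ex2}
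Let $L$ be a line bundle on $B$ and $\sigma$ a meromorphic section of $L$ whose divisor is non-empty and has only simple zeros and poles. Let $X$ be the quotient of the punctured bundle $L^\times$ by $z\mapsto2z$. Over the complement of the divisor, the inequality $\ima(z/\sigma)>0$ defines a Stein domain of $X$ with real-analytic Levi-flat boundary. The surface $X$ is non-K\"ahler if $\deg L\neq0$. So a Stein domain in such a surface may have no strictly pseudoconvex boundary point.
\end{mex}

Our first result says that Example \ref{ex1} has no non-K\"ahler analogue.

\begin{mthm}\label{ell}
Let $X$ be a minimal compact non-K\"ahler surface with an elliptic fibration $\pi:X\to B$. Then every connected locally Stein open subset of $X$ is either Stein or a union of fibres of $\pi$.
\end{mthm}

\subsection*{The case of Inoue surfaces.}
The surfaces $S_M$, $S^+$ and $S^-$ of Inoue \cite{i} are quotients of $\HH\times\C$, where $\HH$ is the upper half-plane. They contain no curves. If $\xi$ is the coordinate of $\HH$, then $\log\ima\xi$ induces a fibration $\pi$ of such a surface over a circle. Its fibres are Levi-flat, so the preimage of an open arc is locally Stein and is not Stein. There are no other proper exceptions.

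\begin{mthm}\label{ino}
Every connected locally Stein open subset of an Inoue surface $S_M$, $S^+$ or $S^-$ is either Stein or a union of fibres of $\pi$.
\end{mthm}

The two theorems have the following consequence.

\begin{mthm}\label{flat}
Let $X$ be as in Theorem \ref{ell} or Theorem \ref{ino} and let $H\subset X$ be a smooth compact connected Levi-flat hypersurface that is not a union of fibres. Then $X\setminus H$ is Stein, and $H$ meets every other smooth compact Levi-flat hypersurface of $X$.
\end{mthm}

By the classification of surfaces \cite{bhpv,te}, the remaining minimal non-K\"ahler surfaces are the non-elliptic Hopf surfaces and the surfaces of class VII with $b_2>0$. We do not treat them.

All our surfaces carry a foliation whose leaves are covered by $\C$. Following Hirschowitz, we use the distance to the boundary measured along the leaves. Two further arguments make up for the lack of transverse vector fields. One is an energy estimate on an infinite cyclic covering, which uses that the surface is not K\"ahler. The other controls the distance to the boundary in the transverse direction by means of cones around the leaves.

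\subsection*{Structure of the article}
Section \ref{s1} describes the surfaces and collects the facts we need on local maximum sets. In Section \ref{s2} we construct several functions from distances to the boundary. In Section \ref{s3} we show that a locally Stein domain that is not a union of fibres has strictly plurisubharmonic functions near each of its compact subsets. In Section \ref{s4} we find an exhaustion function and prove the three theorems.

\section{Preliminaries on the surfaces and on local maximum sets}\label{s1}

\subsection{General terminology.}
We put $dd^c:=i\partial\bar\partial$ and abbreviate plurisubharmonic to \emph{psh}. Psh functions are upper semicontinuous, and inequalities involving $dd^c$ are meant in the sense of currents. We use the following classical facts.
\begin{itemize}
\item[(F1)] A locally Stein open subset of $\HH\times\C$ is pseudoconvex. If $\delta$ is its Euclidean boundary distance, or its boundary distance in a fixed complex direction, then $-\log\delta$ is psh \cite{o}.
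\item[(F2)] A manifold is Stein if it has a continuous psh exhaustion and a smooth strictly psh function near each compact set. Indeed, the sublevel sets of the exhaustion are then Stein and form Runge pairs \cite{n1}.
\item[(F3)] If $D'\to D$ is a finite surjective holomorphic map, then $D'$ is Stein if and only if $D$ is Stein \cite{n2}.
\end{itemize}

\subsection{Model surfaces.}\label{models}
A \emph{model surface} is a surface of one of the following three types.

\smallskip\noindent(E) \emph{A non-K\"ahler principal elliptic bundle $\pi:X\to B$ over a curve of genus at least $2$.} Let $\C/\Lambda$ be the fibre. The Chern class of the bundle is a non-zero element of $H^2(B,\Lambda)=\Lambda$ \cite[V.5]{bhpv}, so it is a multiple of a primitive vector $\lambda$. The bundle lifts to the structure group $\C/\Z\lambda\cong\C^*$. Thus $X=L^\times/\langle q\rangle$, where $L$ is a line bundle of non-zero degree and $|q|\neq1$.

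\smallskip\noindent($S^+$) \emph{An Inoue surface $S^+$.} It is the quotient of $\HH\times\C$ by a group generated by a map $(\xi,w)\mapsto(\alpha\xi,w+t)$ with $\alpha>1$ and by maps $(\xi,w)\mapsto(\xi+a_j,w+b_j\xi+c_j)$ with $a_j\in\R$.

\smallskip\noindent($S_M$) \emph{An Inoue surface $S_M$.} It is the quotient of $\HH\times\C$ by a group generated by a map $(\xi,w)\mapsto(\alpha\xi,\beta w)$ with $\alpha>1$ and $\alpha|\beta|^2=1$ and by maps $(\xi,w)\mapsto(\xi+a_j,w+b_j)$ with $a_j\in\R$.

\smallskip
In all three cases $X=(\HH\times\C)/\Gamma$, where the elements of $\Gamma$ have the form
\begin{equation}\label{deck}
(\xi,w)\mapsto(A\xi,\ bw+g(\xi)),\qquad A\in\operatorname{Aut}(\HH),\quad b\in\C^*.
\end{equation}
For $S\subset X$ we write $\wt S$ for its preimage in $\HH\times\C$. The \emph{leaves} of $X$ are the images of the lines $\{\xi\}\times\C$. A union of leaves is called \emph{saturated}. We record four properties.

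\smallskip\noindent(P1) The form $\omega:=-dd^c\log\ima\xi$ descends to $X$. It is semipositive and its kernel is tangent to the leaves.

\smallskip\noindent(P2) Put $\rho:=(\ima\xi)^{1/2}$ for type $S_M$ and $\rho:=1$ otherwise. Then $\rho(\xi)|dw|$ descends to a flat metric on the leaves. We fix a Hermitian metric $\omega_X$ on $X$ that extends it. For types E and $S^+$ we have $b=1$ in \eqref{deck}. Hence $w\mapsto w+\theta$ defines a holomorphic action of $\C$ on $X$ and on its coverings, which we write $z\mapsto z+\theta$.

\smallskip\noindent(P3) There are an infinite cyclic covering $\wh X\to X$, a generator $\tau$ of its deck group and a smooth proper function $u:\wh X\to\R$ such that
$$
dd^cu=\omega\qquad\text{and}\qquad u-u\circ\tau\ \text{ is a positive constant.}
$$
For type E take $\wh X:=L^\times$, give $L$ a metric with curvature proportional to $\omega$, and let $u$ be a suitable multiple of $\log\|\cdot\|$. For an Inoue surface take $u:=-\log\ima\xi$. We write $\wh S$ for the preimage of $S\subset X$ in $\wh X$.

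\smallskip\noindent(P4) The closed saturated sets are the closed unions of fibres of $\pi$. Each connected component $X_0$ of the complement of a non-empty closed saturated set has a smooth exhaustion $\psi_0$ such that $dd^c\psi_0=k\omega$ for a positive function $k$.

For type E the leaves are the fibres, and $\psi_0$ is the pull-back of a strictly subharmonic exhaustion of an open Riemann surface. For an Inoue surface the group $\sum_j\Z a_j$ is non-zero and stable under multiplication by $\alpha^{-1}$, so it is dense in $\R$. This gives the first assertion. Then $X_0$ lifts to a set $\{y_0<\ima\xi<y_1\}\subset\wh X$, and we take $\psi_0:=-\log((\ima\xi-y_0)(y_1-\ima\xi))$.

\subsection{Local maximum sets.}
The material of this subsection is known, see S\l odkowski \cite{sl} and Sibony \cite{si}. We include the short proofs.

\begin{defn}
A locally closed subset $Z$ of a complex manifold is a \emph{local maximum set} if the restriction to $Z$ of a smooth strictly psh function, defined on any open set, has no local maximum.
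\end{defn}

If $Z$ is not a local maximum set, we may subtract a small multiple of $|z-y|^2$ and a constant from such a function. We obtain a small coordinate ball $U$ centred at some $y\in Z$ and a smooth strictly psh function $h$ near $\overline U$ such that
\begin{equation}\label{peak}
h(y)>0\qquad\text{and}\qquad h<0\ \text{ on }Z\cap\partial U.
\end{equation}

\begin{lem}\label{max}
\emph{(i)} A strictly psh function, smooth or not, has no finite local maximum on a local maximum set.

\emph{(ii)} Let $K\subset Y$ be compact sets such that $Y\setminus K$ is a local maximum set. Assume that there is a smooth strictly psh function near $Y$. Then $\max_Yf=\max_Kf$ for every psh function $f$ near $Y$.
\end{lem}
\begin{proof}
(i) Otherwise we obtain \eqref{peak} with a strictly psh function $h$ that need not be smooth. Its convolutions with radial kernels are smooth and strictly psh, and they decrease to $h$. As $Z\cap\partial U$ is compact, they eventually satisfy \eqref{peak}. So they have a local maximum on $Z\cap U$, a contradiction.

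(ii) Let $\sigma$ be the strictly psh function. If $\max_Yf>\max_Kf$, then for small $\veps>0$ the function $f+\veps\sigma$ attains its maximum over $Y$ outside $K$. This contradicts (i).
\end{proof}

\begin{lem}\label{dual}
Let $L$ be a compact subset of a complex surface that has no neighbourhood carrying a smooth strictly psh function. Then there is a non-zero positive $(1,1)$-current $T$ supported in $L$ with $dd^cT=0$. Its support is a local maximum set.
\end{lem}
\begin{proof}
In the space of continuous real $(1,1)$-forms along $L$, the open convex cone of positive definite forms does not meet the subspace of the forms $dd^c\sigma$ with $\sigma$ smooth. The Hahn--Banach theorem provides $T$.

Assume that \eqref{peak} holds for $Z:=\supp T$. Let $\chi$ be a smooth convex function that vanishes on $(-\infty,0]$ and has positive derivative elsewhere. Then $\chi\circ h$ vanishes near $Z\cap\partial U$, so $\int_UT\wedge dd^c(\chi\circ h)=0$. This is impossible, because $dd^c(\chi\circ h)$ is semipositive on $U$ and positive definite at $y\in\supp T$.
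\end{proof}

For compact sets $K\subset L$ we define the compact set
$$
Y(K,L):=\{z\in L:\ f(z)\leq\max\nolimits_Kf\ \text{ for every continuous psh $f$ near }L\}.
$$

\begin{lem}\label{hull}
Let $D$ be a complex manifold.

\emph{(i)} For compact sets $K\subset L\subset D$, the set $Y(K,L)\setminus K$ is a local maximum set.

\emph{(ii)} If $\bigcup_LY(K,L)$ is relatively compact in $D$ for each $K$, then $D$ has a continuous psh exhaustion.
\end{lem}
\begin{proof}
Write $Y:=Y(K,L)$. For each compact set $S\subset L\setminus Y$ there is a continuous psh function $g\geq0$ near $L$ that vanishes on $Y$ and is positive on $S$. It is the maximum of finitely many functions $(f-\max_Kf)^+$.

(i) Assume that \eqref{peak} holds for $Y\setminus K$, with $\overline U\cap K=\varnothing$. Take $S:=L\cap\partial U\cap\{h\geq0\}$. After multiplying $g$ by a constant we have $h<g$ on $L\cap\partial U$. The function equal to $\max(h+g,2g)$ in $U$ and to $2g$ outside $U$ is continuous and psh near $L$. It vanishes on $K$ and is positive at $y\in Y$, a contradiction.

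(ii) Exhaust $D$ by compact sets $K_j$ such that each $Y(K_j,L)$ lies in the interior of $K_{j+1}$. Let $g_j\geq0$ be continuous and psh near $K_{j+2}$, zero on $K_j$ and positive on $K_{j+2}\setminus\operatorname{int}K_{j+1}$. Put $f_1:=g_1$. For $j\geq2$ let $f_j$ be $\max(f_{j-1},C_jg_j)$ on $K_{j+1}$ and $C_jg_j$ outside $K_{j+1}$. We choose $C_j$ so large that $C_jg_j>f_{j-1}$ on $\partial K_{j+1}$ and $C_jg_j\geq j$ on $K_{j+2}\setminus\operatorname{int}K_{j+1}$. Then $f_j$ is continuous and psh near $K_{j+2}$. It equals $f_{j-1}$ on $K_j$ and is at least $f_{j-1}$ on $K_{j+1}$. The limit of the $f_j$ is a psh exhaustion.
\end{proof}

\section{Distances to the boundary}\label{s2}

In this section and the next, $X$ is a model surface, $D\subset X$ is a connected locally Stein open set \emph{that is not saturated}, and $F:=X\setminus D$.

\subsection{The distance along the leaves.}
If $z\in D$ is the image of $(\xi,w)$, put
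$$
d(z):=\inf\{\rho(\xi)|\theta|:\ (\xi,w+\theta)\in\wt F\}\in(0,+\infty].
$$

\begin{lem}\label{leaf}
\emph{(i)} The function $-\log d$ is psh on $D$. For type $S_M$ we have $dd^c(-\log d)\geq\omega/2$.

\emph{(ii)} The set of points $\xi\in\HH$ such that $\{\xi\}\times\C\subset\wt D$ has zero area.

\emph{(iii)} No compact subset of $D$ contains a leaf.
\end{lem}
\begin{proof}
By (F1) the function $-\log d+\log\rho$ is psh on $\wt D$, which gives (i). As $D$ is connected and not saturated, $-\log d$ is not identically $-\infty$, so it is locally integrable. This gives (ii). If a compact subset of $D$ contained a leaf, it would contain a fibre of $\pi$ by (P4). Then $D$ would contain all nearby fibres, against (ii).
\end{proof}

A set that contains no leaf carries a function that is strictly subharmonic along the leaves.

\begin{lem}\label{vert}
Let $S\subset X$ be a compact set that contains no leaf. There are a smooth function $s$ on $X$ and an open set $U\supset S$ with the following property: for each $C>0$ there are $M',M>0$ such that
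$$
M'dd^cs+M\omega\geq C\omega_X\quad\text{on }U.
$$
\end{lem}
\begin{proof}
By compactness there is $R$ such that every disc of radius $R$ in a leaf, centred at a point of $S$, meets $X\setminus S$. Let $g\geq0$ be a smooth function with zero set $S$. Let $\chi$ be a smooth radial probability density on $\C$ with compact support that is positive for $|\theta|\leq R$. The logarithmic potential $k$ of $\chi-\delta_0$ is radial and integrable, has compact support and satisfies $\Delta k=\chi-\delta_0$. The function
$$
s(\xi,w):=\int_\C k(\theta)\,g\big(\xi,w+\theta/\rho(\xi)\big)\,d\theta
$$
is smooth, and it descends to $X$ because $k$ is radial. Its Laplacian along the leaves is $\int\chi(\theta)g(\xi,w+\theta/\rho)\,d\theta-g(\xi,w)$. This is positive on $S$, hence on the closure of some open set $U\supset S$. By (P1) and compactness, $dd^cs+M\omega$ is positive definite on $\overline U$ for large $M$. The statement follows by scaling.
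\end{proof}

\subsection{Gluing.}\label{glue}
Fix an open set $W\Subset\HH\times\C$ and a smooth function $0\leq\chi\leq1$ with compact support in $W$ such that $\{\chi=1\}$ projects onto $X$. Only finitely many $\gamma\in\Gamma$ satisfy $\gamma W\cap W\neq\varnothing$.

Let $G\subset X$ be open and let $h$ be continuous on $\wt G\cap W$. Assume that $|h(x)-h(x')|\leq C_0$ whenever $x$ and $x'$ have the same image in $X$. We put
$$
h^\sharp(z):=\max\{h(x)+(C_0+1)\chi(x):\ x\in W\text{ lies over }z\},\qquad z\in G.
$$
Points outside $\supp\chi$ stay at least $1$ below this maximum. Hence $h^\sharp$ is continuous. Near any point $z$ it is the maximum of those branches of $h+(C_0+1)\chi$ that attain the maximum at $z$. Moreover $h^\sharp-h$ is bounded.

For instance, take $h:=-\log\min(\delta,r_0)$, where $\delta$ is the Euclidean distance to $\wt F$ and $r_0$ is small. By (F1) we get a continuous function $\lambda:=h^\sharp$ on $D$ and a constant $C$ such that
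\begin{equation}\label{tak}
\lambda\ \text{ is an exhaustion of }D\qquad\text{and}\qquad dd^c\lambda\geq-C\omega_X.
\end{equation}
This is a form of the estimate of Takeuchi \cite{t} and Elencwajg \cite{e}.

\subsection{Cones around the leaves.}
We now improve \eqref{tak} in the transverse direction, on the part of $D$ where $d$ is bounded below. As in \cite{df}, the gain comes from composing with a convex function.

\begin{prop}\label{cone}
Let $c>0$ and $G:=\{z\in D:\ d(z)>c\}$. There are a continuous function $\ell$ on the open set $G$ and a constant $C_1$ with the following properties.
\begin{itemize}
\item[(i)] For each $M>0$ there is $\Lambda$ such that $dd^c\ell\geq M\omega-C_1\omega_X$ on $\{\ell>\Lambda\}$, and every point of this set is at distance less than $2c$ from $F$.
\item[(ii)] Each set $\{\ell\leq\Lambda\}$ is relatively compact in $D$.
\end{itemize}
\end{prop}
\begin{proof}
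Fix $a_0>1$ such that $c/a_0<\frac12\inf_W\ima\xi$. For $x=(\xi,w)\in\wt G\cap W$ put
\begin{equation}\label{defa}
a(x):=\max\Big(a_0,\ \sup\Big\{\frac{c-\rho(\xi)|\theta|}{|\eta|}:\ (\xi+\eta,w+\theta)\in\wt F,\ \rho(\xi)|\theta|\leq c\Big\}\Big).
\end{equation}
Thus $1/a$ measures the aperture of the widest double cone in $\wt D$ whose axis is the disc of radius $c$ around $x$ in its leaf. As $d(x)>c$, the numbers $|\eta|$ in \eqref{defa} have a positive lower bound, locally uniformly in $x$. So $a$ is finite and locally Lipschitz. If $a(x)>a_0$, the supremum is attained at some $(\eta,\theta)$, and $|\eta|\leq c/a(x)$. In what follows $C$ denotes constants independent of $x$.

\smallskip\noindent{\sc Step 1.} \emph{The function $\log a$ is psh.}
Let $m$ be minus the logarithm of the boundary distance of $\wt D$ in the $\xi$-direction. It is psh by (F1). We have
$$
\log a=\max\Big(\log a_0,\ \sup_{0\leq r<c}\Big(\log(c-r)+\sup_{\rho(\xi)|\theta|\leq r}m(\xi,w+\theta)\Big)\Big),
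$$
because the boundary of $\HH$ contributes less than $\log a_0$. Now $-\log\rho$ is a convex function of $\ima\xi$. It is therefore the pointwise maximum of a family of functions $\operatorname{Re}f(\xi)$ with $f$ holomorphic. The inner supremum is thus the supremum of the psh functions $m(\xi,w+\theta e^{f(\xi)})$ with $|\theta|\leq r$. A continuous supremum of psh functions is psh.

\smallskip\noindent{\sc Step 2.} \emph{The difference $\log a(x)-\log a(\gamma x)$ is bounded for $\gamma\in\Gamma$ and $x,\gamma x\in\wt G\cap W$.}
Suppose that $a(x)>a_0$ and let $(\eta,\theta)$ attain the supremum at $x$. By \eqref{deck}, $\gamma$ turns this displacement into a displacement $(\eta',\theta')$ at $\gamma x$ with
$$
|\eta'|\leq C|\eta|\qquad\text{and}\qquad\rho(A\xi)|\theta'|\leq\rho(\xi)|\theta|+C|\eta|.
$$
Hence $a(\gamma x)\geq(a(x)-C)/C$. The same holds with $x$ and $\gamma x$ exchanged, and $a\geq a_0$ everywhere.

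\smallskip\noindent{\sc Step 3.} \emph{Put $h:=\log a+1/a$. For each $M>0$, on the set where $a$ is large enough,}
\begin{equation}\label{gain}
dd^ch\geq M\,i\,d\xi\wedge d\bar\xi-i\,dw\wedge d\bar w.
\end{equation}
Let $x$ be a point where $a>a_0$ and $a$ is differentiable. Let $(\xi_1,w_1)=x+(\eta,\theta)\in\wt F$ attain the supremum. Near $x$ we have
$$
a(\xi,w)\geq\frac{c-\rho(\xi)|w_1-w|}{|\xi_1-\xi|},
$$
with equality at $x$. Comparing directional derivatives at $x$ gives
$$
|\nabla_\xi a|\geq\frac{a-C}{|\eta|}\qquad\text{and}\qquad|\nabla_wa|\leq\frac{C}{|\eta|}.
$$
Write $p:=\log a$. Since $|\eta|\leq c/a$, almost everywhere on the set where $a$ is large we have $|\partial p/\partial\xi|\geq a/C$ and $\partial p/\partial w=\nu\,\partial p/\partial\xi$ with $|\nu|\leq C/a$.

The function $p$ is positive, locally Lipschitz and psh, and $h=p+e^{-p}$. Therefore $dd^ch\geq e^{-p}\,i\,\partial p\wedge\bar\partial p$. On a tangent vector $(\xi',w')$, the Hermitian form on the right is at least $C^{-2}a\,|\xi'+\nu w'|^2$. For $a\geq2MC^2$ this is at least
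$$
2M|\xi'+\nu w'|^2\geq M|\xi'|^2-2MC^2a^{-2}|w'|^2,
$$
which proves \eqref{gain}.

\smallskip\noindent{\sc Step 4.} By Step 2 we may define $\ell:=h^\sharp$. The inequality in (i) follows from \eqref{gain}. The constant $C_1$ accounts only for $i\,dw\wedge d\bar w$ and for $dd^c\chi$, so it does not depend on $M$. A point with $a>a_0$ is at distance at most $c+C/a$ from $F$, which completes (i). If $a(x)\leq a_1$, then $\wt F$ misses the bidisc around $x$ given by $|\eta|<c/(2a_1)$ and $\rho|\theta|<c/2$. This proves (ii).
\end{proof}

\section{Strictly plurisubharmonic functions near compact sets}\label{s3}

Our aim here is the following statement.

\begin{prop}\label{strict}
Each compact subset of $D$ has a neighbourhood carrying a smooth strictly psh function.
\end{prop}

The main tool is an energy bound. It relies on the theory of Bedford and Taylor \cite{bt}, in particular on integration by parts for bounded psh functions.

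\begin{lem}\label{energy}
Let $\Omega$ be a complex surface, $u\leq-1$ a smooth psh function and $\psi<0$ a continuous psh function on $\Omega$. Assume that $\{\psi\leq-\veps,\ u\geq-R\}$ is compact for all $\veps,R>0$. Let $K\subset\Omega$ be compact. Then there are a psh function $v:\Omega\to[-1,0]$, equal to $-1$ on the interior of $K$, and a constant $E$ with the following property. For each compact set $S\subset\{v=-1\}$ there is a smooth function $f$ with compact support in $\Omega$ such that
$$
f\geq1\ \text{ on }S\qquad\text{and}\qquad\int_\Omega df\wedge d^cf\wedge dd^cu\leq E.
$$
\end{lem}
\begin{proof}
Let $v$ be the regularised supremum of the psh functions on $\Omega$ that are at most $0$ on $\Omega$ and at most $-1$ on $K$. Then $v\geq C\psi$ for some $C>0$. By \cite{bt} the measure $(dd^cv)^2$ is carried by $K$, so $E_0:=\int(-u)(dd^cv)^2$ is finite.

For $\veps>0$ put $v_\veps:=\max(v,\veps u)$ and $g:=v_\veps-v=(\veps u-v)^+$. Where $g>0$ we have $u>-1/\veps$ and $C\psi<-\veps$. So $g$ has compact support. Integration by parts gives
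\begin{align*}
\int dg\wedge d^cg\wedge dd^cu&=\int g\,(dd^cv-dd^cv_\veps)\wedge dd^cu\leq\int g\,dd^cv\wedge dd^cu\\
&=\int_{\supp g}u\,(dd^cv_\veps-dd^cv)\wedge dd^cv\leq E_0.
\end{align*}
The function $g$ is lower semicontinuous and lies in $W^{1,2}$. If $\veps$ is small, then $g>1/2$ on $S$, hence on a neighbourhood of $S$. A smoothing of $3g$ has the required properties with $E:=9E_0+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{strict}]
Suppose that the statement fails. By Lemma \ref{dual} there is a non-zero positive $dd^c$-closed current $T$ whose support $Z$ is a compact local maximum set in $D$.

\smallskip\noindent{\sc Step 1.} \emph{We have $T\wedge\omega\neq0$, and $F$ contains no leaf.}
By Lemmas \ref{leaf}(iii) and \ref{vert} there are a smooth function $s$ and $M>0$ such that
\begin{equation}\label{sM}
dd^cs+M\omega\geq\omega_X\quad\text{near }Z.
\end{equation}
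As $\int T\wedge dd^cs=0$, we get $\int T\wedge\omega>0$. If $F$ contained a leaf, it would contain its closure. Then (P4) would give a smooth function $\psi_0$ on $D$ with $dd^c\psi_0=k\omega$ and $k>0$. This is incompatible with $\int T\wedge dd^c\psi_0=0$.

\smallskip\noindent{\sc Step 2.} \emph{There are a compact set $P\subset\HH$ of positive area and $R>0$ such that, for each $\xi\in P$, the disc $\{\xi\}\times\{|w|\leq R\}$ meets both $\wt Z$ and $\wt F$.}
By Lemma \ref{leaf}(ii) it is enough to show that the projection of $\wt Z$ to $\HH$ has positive area. Assume that its area is zero. Let $\wt T$ be the lift of $T$ and let $\chi\geq0$ be a test function on $\HH\times\C$. Choose test functions $0\leq k_j\leq1$ on $\HH$ that equal $1$ on the projection of $\wt Z\cap\supp\chi$ and whose supports decrease to this null set. Their logarithmic potentials $\beta_j(\xi)$ satisfy $\Delta\beta_j=k_j$ and tend to $0$ in $C^1$ on compact sets. Hence
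$$
0=\int\wt T\wedge dd^c(\chi\beta_j)=\frac14\int\chi\,\wt T\wedge i\,d\xi\wedge d\bar\xi+o(1).
$$
As $\chi$ is arbitrary, $T\wedge\omega=0$. This contradicts Step 1.

\smallskip\noindent{\sc Step 3.} \emph{The surface is not of type $S_M$.}
Otherwise $s-2M\log d$ is strictly psh near $Z$, by \eqref{sM} and Lemma \ref{leaf}(i). By Step 2 it is finite at some point of $Z$. It therefore has a finite maximum on $Z$, against Lemma \ref{max}(i).

\smallskip
From now on we may use the action of $\C$ from (P2). Choose $c>0$ such that $d>2c$ on $Z$. Put $G:=\{d>c\}$ and
$$
Z_-:=\wh Z\cap\{u\leq0\},\qquad Z_-^c:=\{z+\theta:\ z\in Z_-,\ |\theta|\leq c\}\subset\wh G.
$$

\noindent{\sc Step 4.} \emph{There is a constant $E$ such that, for each compact set $S\subset Z_-^c$, some smooth function $f$ with compact support in $\wh G$ satisfies}
\begin{equation}\label{bound}
f\geq1\ \text{ on }S\qquad\text{and}\qquad\int_{\wh X}df\wedge d^cf\wedge\omega\leq E.
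\end{equation}
By Step 1 we may apply Lemma \ref{vert} to $F$. Together with \eqref{tak} it gives a smooth function $s_1$ and $M_1>0$ such that $dd^c(\lambda+s_1)\geq-M_1\omega$ outside a compact subset of $D$. For large $\Lambda$ the continuous function
$$
\varphi:=\max(\lambda+s_1,\Lambda)+M_1u
$$
is then psh on $\wh D$. So $\varphi_c(z):=\max_{|\theta|\leq c}\varphi(z+\theta)$ is continuous and psh on $\wh G$. Since $\lambda$ is an exhaustion and $u$ is proper, the sets $\{\varphi_c\leq C,\ |u|\leq C\}$ are compact in $\wh G$.

Both $\varphi_c$ and $u$ are bounded above on $Z_-^c$, say by $C-1$. Put
$$
\psi:=\max(\varphi_c,u)-C\qquad\text{and}\qquad\Omega:=\{z\in\wh G:\ \psi(z)<0\}\supset Z_-^c.
$$
Let $K\subset\Omega$ be a compact set whose interior contains all points $z+\theta$ with $z\in\wh Z$, $u(z)=0$ and $|\theta|\leq c$. Apply Lemma \ref{energy} to $\Omega$, $u-C-1$, $\psi$ and $K$. It remains to check that the resulting function $v$ equals $-1$ on $Z_-^c$.

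Fix $|\theta|\leq c$ and $\veps>0$. On the compact set $Y:=\wh Z\cap\{-1/\veps\leq u\leq0\}$ consider the psh function $z\mapsto v(z+\theta)+\veps u(z)$. It is at most $-1$ where $u=0$ and where $u=-1/\veps$. The rest of $Y$ is a local maximum set, and $s+Mu$ is strictly psh near $Y$ by \eqref{sM}. By Lemma \ref{max}(ii) the function is at most $-1$ on $Y$. Letting $\veps\to0$, we get $v(z+\theta)=-1$ for all $z\in Z_-$.

\smallskip\noindent{\sc Step 5.} \emph{Step 4 contradicts Step 2.}
Put $Q:=P\times\{|w|\leq R+c\}$. Let $q_j:\HH\times\C\to\wh X$ be the covering map followed by $\tau^j$. By (P3) there is $j_0$ such that $u\leq0$ on $q_j(Q)$ for $j\geq j_0$. As $Q$ is compact, there is $N$ such that each point of $\wh X$ equals $q_j(x)$ for at most $N$ pairs $(j,x)\in\Z\times Q$.

Given $n$, take $f$ as in \eqref{bound} for the intersection $S$ of $Z_-^c$ with $\bigcup_{j_0\leq j<j_0+n}q_j(Q)$. For these $j$ and for $\xi\in P$, consider the function $w\mapsto f(q_j(\xi,w))$ on the disc $|w|\leq R+c$. It is at least $1$ on a disc of radius $c$ around a point of $\wt Z$. It vanishes on a disc of radius $c$ around a point of $\wt F$, because $\supp f\subset\wh G$. By Poincar\'e's inequality its Dirichlet integral is bounded below by a positive number that depends only on $R$ and $c$.

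Up to a constant factor, $df\wedge d^cf\wedge\omega$ is $(\ima\xi)^{-2}|\partial f/\partial w|^2$ times the Euclidean volume form. Integration over $P$ shows that each of these $j$ contributes at least a fixed amount $\kappa>0$. Thus $n\kappa\leq NE$ for every $n$, which is absurd.
\end{proof}

\section{The Levi problem}\label{s4}

We begin with the model surfaces.

\begin{thm}\label{model}
A connected locally Stein open subset $D$ of a model surface is either Stein or a union of fibres of $\pi$.
\end{thm}
\begin{proof}
If $D$ is saturated, it is a union of fibres by (P4). Assume that it is not, and keep the notation of Section \ref{s2}. Fix a non-empty compact set $K\subset D$. In view of (F2), Proposition \ref{strict} and Lemma \ref{hull}(ii), it is enough to find a compact subset of $D$ that contains $Y:=Y(K,L)$ for every $L$. By Proposition \ref{strict} and Lemmas \ref{hull}(i) and \ref{max}(ii),
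\begin{equation}\label{mp}
\max\nolimits_Yf=\max\nolimits_Kf\quad\text{for every psh function $f$ near $Y$.}
\end{equation}
We apply \eqref{mp} three times. None of the choices below depends on $L$.

\smallskip\noindent{\sc Step 1.} Let $F_0$ be the union of the leaves contained in $F$. It is closed and saturated. If $F_0$ is empty, put $N:=X$. Otherwise let $\psi_0$ be the exhaustion given by (P4) on the component of $X\setminus F_0$ that contains $D$, and put $N:=\{\psi_0\leq\max_K\psi_0\}$. In both cases $N$ is compact, $Y\subset N$, and $F\cap N$ contains no leaf. Let $s$ and $U$ be given by Lemma \ref{vert} for $F\cap N$.

\smallskip\noindent{\sc Step 2.} Choose $0<c<\min_Kd$ so small that every point of $N$ at distance less than $2c$ from $F$ lies in $U$. Applying \eqref{mp} to $-\log d$, we get $Y\subset G:=\{d>c\}$.

\smallskip\noindent{\sc Step 3.} Let $\ell$ and $C_1$ be given by Proposition \ref{cone}. Choose $M',M$ such that $M'dd^cs+M\omega\geq C_1\omega_X$ on $U$. Then choose $\Lambda$ for this $M$ as in Proposition \ref{cone}(i). The function $\ell+M's$ is psh on $U\cap\{\ell>\Lambda\}$, and this open set contains $Y\cap\{\ell>\Lambda\}$. Take $\Lambda'$ larger than both $\Lambda+M'\max|s|$ and $\max_K(\ell+M's)$. Then $\max(\ell+M's,\Lambda')$ is psh near $Y$ and equals $\Lambda'$ on $K$. By \eqref{mp},
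$$
Y\subset\{\ell\leq\Lambda'+M'\max|s|\}.
$$
This set is relatively compact in $D$ by Proposition \ref{cone}(ii).
\end{proof}

\begin{proof}[Proof of Theorems \ref{ell} and \ref{ino}]
We first find a model surface $X'$ and a finite surjective holomorphic map $\mu:X'\to X$ that sends each fibre onto a fibre. The surfaces $S_M$ and $S^+$ are model surfaces, and each $S^-$ has an unramified double covering of type $S^+$ \cite{i}.

Let $\pi:X\to B$ be as in Theorem \ref{ell}. Its fibres are smooth elliptic curves, possibly multiple. Moreover there is a finite covering $B'\to B$, possibly ramified, such that the normalised pull-back $X'\to B'$ is a principal elliptic bundle; see \cite{k} and \cite[Ch.~3]{br}. After a further base change, $B'$ has genus at least $2$. The surface $X'$ is not K\"ahler, because a compact manifold that is the image of a K\"ahler manifold under a finite map is K\"ahler \cite{va}. So $X'$ is of type E.

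Now let $D\subset X$ be connected and locally Stein, and suppose that it is not a union of fibres. Each connected component of $\mu^{-1}(D)$ is locally Stein and is mapped onto $D$, so it is not a union of fibres either. By Theorem \ref{model} the set $\mu^{-1}(D)$ is Stein. Hence $D$ is Stein by (F3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
Each connected component of $X\setminus H$ is locally Stein. Its boundary is open and closed in $H$, so it equals $H$. Hence no component is a union of fibres, and $X\setminus H$ is Stein by Theorems \ref{ell} and \ref{ino}. A Stein manifold contains no compact Levi-flat hypersurface: a strictly psh function would attain a maximum on it, and hence on one of its complex leaves.
\end{proof}

\begin{remarks}
(i) In the surfaces of Theorems \ref{ell} and \ref{ino}, a locally Stein open set is Stein if and only if it contains no fibre.

(ii) The K\"ahler and non-K\"ahler cases differ in (P3). For the product in Example \ref{ex1} the form $\omega$ is not exact, so no function $u$ as in (P3) exists. The curves $B\times\{e\}$ are then compact local maximum sets of the kind excluded in Section \ref{s3}.
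\end{remarks}

\end{document}
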